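# Sharp Sobolev bounds for Courrège–Hunt operators on Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Applebaum proved that a Courrège–Hunt (Lévy-type) operator on a Lie group maps $W^{2,2}$ to $L^2$ under hypotheses that dominate its jump kernel by a fixed Lévy measure. We give a necessary and sufficient condition for $W^{2,p}\to L^p$ boundedness, for every $1<p<\infty$ and every Lie group. We also give a geometric criterion with a sharp range of exponents. If Haar measure is infinitesimally subinvariant, no further condition on the kernel is needed: the operator is bounded for all $1<p<\infty$ and is of weak type at $p=1$. A counterexample shows that the strong bound at $p=1$ is false.

## 1. Introduction

### Setting

Let $G$ be a second countable Lie group of dimension $n\ge1$, with right Haar measure $m$ and a basis $X_1,\dots,X_n$ of left-invariant vector fields. Let $d$ be the Riemannian distance making this basis orthonormal, with $d=\infty$ between components. Write $B(x,r)$ for its open balls and put $\rho=\min(d,1)$. For $v\in\mathbb R^n$ put $X_v=v^iX_i$ and $e^v=\exp X_v$.

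After rescaling the basis, we may assume that $v\mapsto e^v$ is a $2$-bi-Lipschitz chart on $\{|v|<200\}$ whose image contains $B(e,50)$. Fix $\xi\in C_c^\infty(G;\mathbb R^n)$ with $\xi(e^v)=v$ for $|v|\le2$ and $\xi(x^{-1})=-\xi(x)$. Set

$$Rf(x,y)=f(y)-f(x)-\xi^i(x^{-1}y)X_if(x).$$

A *Courrège–Hunt operator* is an operator on $C_c^\infty(G)$ of the form

$$Lf=a^{ij}X_iX_jf+b^iX_if-b^0f+\int Rf(\cdot,y)\,\nu(\cdot,dy).\tag{1}$$

Here $a,b,b^0$ are bounded and Borel, $a$ is symmetric and nonnegative definite, and $b^0\ge0$. The Borel kernel $\nu$ satisfies $\nu(x,\{x\})=0$ and

$$\Lambda:=\sup_x\int\rho(x,y)^2\,\nu(x,dy)<\infty.$$

Put $Df=|f|+|Xf|+|X^2f|$ and $\|f\|_{2,p}=\|Df\|_{L^p(m)}$. We call $L$ *$p$-bounded* if $\|Lf\|_p\le C\|f\|_{2,p}$ on $C_c^\infty(G)$. It then extends to a bounded operator $W^{2,p}\to L^p$. Let $A_rh(x)$ be the $m$-average of $h$ over $B(x,r)$, and let $Mh=\sup_{r\le20}A_r|h|$.

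### Previous results

Applebaum [1, Theorem 6.1] proved $2$-boundedness under hypotheses which imply $\nu(x,xE)\le\eta(E)$ for one fixed Lévy measure $\eta$. With additional smoothness, he gave sufficient conditions for $L$ to be symmetric and to define a Dirichlet form [1, Theorem 6.3 and its corollary]. Applebaum and Le Ngan [2] later showed that every operator satisfying the positive maximum principle has the pointwise form (1).

To my knowledge, the best Euclidean results are of three kinds.

* For arbitrary kernels on bounded domains, boundedness is known for large $p$. The range $p>n$ goes back to Bony [6]. The pointwise estimates of Calderón and Zygmund [7] give $p>\max(1,n/2)$, and I regard that range as known.
* For all $p>1$, boundedness is known when the kernel is dominated by a fixed measure, or by its images under uniformly nondegenerate changes of variables [11, 17].
* For stable-like kernels $k(x,z)|z|^{-n-\sigma}dz$, Dong, Jung and Kim [9] and Ryu [15] prove finer bounds $H^{\sigma,p}\to L^p$, assuming Hölder or Dini continuity in $x$. These kernels are dominated. Our results concern general kernels and do not replace those fractional-order estimates.

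### New results

For $h\ge0$ define

$$\mathcal Ih(x,y)=\int_0^{\rho(x,y)}A_rh(y)\,r\,dr,\qquad Ph(x)=\int\mathcal Ih(x,y)\,\nu(x,dy).$$

**Theorem A (exact criterion).** For $1<p<\infty$ the following are equivalent.

1. $L$ is $p$-bounded.
2. $\big\|\int|Rf(\cdot,y)|\,\nu(\cdot,dy)\big\|_p\le C\|f\|_{2,p}$ on $C_c^\infty(G)$.
3. The positive operator $P$ is bounded on $L^p(m)$.

Thus cancellation between jumps never helps, and boundedness passes to every smaller kernel.

Call $\mu=w\,m$ a *$p$-weight* if $w>0$ is locally integrable and $M$ is bounded on $L^p(\mu)$. Examples are $m$ itself and the Muckenhoupt $A_p$ weights on $\mathbb R^n$ or on a compact group. Define the *landing measures*

$$\sigma_s(E)=\iint 1_E(y)\,1_{\{s/2<\rho(x,y)\le s\}}\,\rho(x,y)^2\,\nu(x,dy)\,\mu(dx).$$

For $\kappa\ge0$ consider the condition that, for some $K$,

$$\sigma_s(B(z,r))\le K(s/r)^\kappa\mu(B(z,r))\qquad(z\in G,\ 0<r\le s\le1).\tag{$F_\kappa$}$$

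It allows the jumps to land on sets of codimension $\kappa$.

**Theorem B (geometric criterion).**

1. Let $\max(1,\kappa/2)<p<\infty$, and let $\mu$ be a $p$-weight satisfying $(F_\kappa)$. Then
$$\Big\|\int|Rf(\cdot,y)|\,\nu(\cdot,dy)\Big\|_{L^p(\mu)}\le C\big(\Lambda+\Lambda^{1-1/p}K^{1/p}\big)\|Df\|_{L^p(\mu)}.$$
2. The range is sharp. For every $G$ and $2<\kappa\le n$, some $L$ satisfies $(F_\kappa)$ with $\mu=m$ and is not $p$-bounded for any $1<p\le\kappa/2$.
3. If $G$ is compact, then $L$ is $p$-bounded for all $1<p<\infty$ if and only if $(F_\kappa)$ holds with $\mu=m$ for every $\kappa>2$.

A dominated kernel satisfies

$$\sigma_s(E)\le\int\rho(e,\tau)^2\,m(E\tau^{-1})\,\eta(d\tau)=Cm(E).$$

So [1, Theorem 6.1] is contained in the case $\kappa=0$, $p=2$, $\mu=m$. On a compact group $(F_n)$ always holds, so the range $p>n/2$ is the case $\kappa=n$.

Call $\mu$ *subinvariant* if, for some constant $\theta$,

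$$\int Lf\,d\mu\le\theta\int f\,d\mu\qquad(0\le f\in C_c^\infty(G)).$$

The left side is defined because $Lf$ is bounded and is nonnegative off the support of $f$. The definition includes the infinitesimally invariant measures, whose use was proposed in [1].

**Theorem C (subinvariance suffices).**

1. If $1<p<\infty$ and $\mu$ is a subinvariant $p$-weight, then $\|Lf\|_{L^p(\mu)}\le C\|Df\|_{L^p(\mu)}$.
2. If $m$ is subinvariant, then also $m\{|Lf|>\lambda\}\le C\lambda^{-1}\|f\|_{2,1}$ for all $\lambda>0$.
3. On each torus $\mathbb T^n$, $n\ge2$, there is a Courrège–Hunt operator with $\int Lf\,dm=0$ for all smooth $f$ that is not $1$-bounded.

To my knowledge, these theorems are new even on $\mathbb R^n$ and $\mathbb T^n$, apart from the special cases listed above. Section 7 applies them to symmetry, Dirichlet forms and domains of generators.

**Example.** Invariance permits very singular kernels. On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, let $0\le\chi\le1$ be a cutoff equal to $1$ near $0$, and put $\hat x=x/|x|$. Then $\partial_i\partial_j(\chi\hat x_i\hat x_j)=2\pi\delta_0+\psi$, where $\psi$ is smooth and $\int\psi=-2\pi$. Choose a smooth $b$ with $\operatorname{div}b=-\psi-2\pi$. The operator

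$$Lf=(\mathrm{Id}-\chi\,\hat x\otimes\hat x):\nabla^2f+b\cdot\nabla f+2\pi(f(0)-f)$$

satisfies $\int Lf=0$, although every jump lands at $0$. If it acts in the first two variables of $\mathbb T^n$, all jumps land on a subtorus of codimension two.

## 2. Pointwise estimates

Left translation multiplies $m$ by a constant. Hence intersecting balls of comparable, bounded radii have comparable measure. By the Vitali covering lemma, $M$ is of weak type $(1,1)$ and is bounded on $L^p(m)$ for $p>1$. Writing $\operatorname{av}$ for a Euclidean average, we have, for $h\ge0$ and $r\le20$,

$$c\operatorname*{av}_{|v|<r}h(xe^v)\le A_rh(x)\le C\operatorname*{av}_{|v|<2r}h(xe^v).$$

Taylor's formula for $r\mapsto F(ye^{rv})$ gives, for smooth $F$ and $0<s\le1$,

$$F(y)=\operatorname*{av}_{|v|<1}(F-sX_vF)(ye^{sv})+\int_0^sQ_rF(y)\,r\,dr,\tag{2}$$

where $Q_rF(y)=\operatorname{av}_{|v|<1}X_v^2F(ye^{rv})$.

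For $f\in C_c^\infty(G)$ put $f^*=M(Df)$. This function is lower semicontinuous, and $f^*\ge Df$ everywhere. In particular,

$$|Rf(x,y)-f(y)|\le Cf^*(x).\tag{3}$$

The following lemma adapts estimates of the type in [5, 7].

**Lemma 1.** Let $F=Rf(x,\cdot)$. For all $x,x',y$:

(a) $A_t\big(t^{-2}|F|+t^{-1}|XF|+|X^2F|\big)(x)\le Cf^*(x)$ for $0<t\le10$.

(b) $|Rf(x,y)|\le C\,\mathcal I(Df)(x,y)+C\rho(x,y)^2f^*(x)$.

(c) $|Rf(x,y)-Rf(x',y)|\le C(\rho(x,y)+\rho(x',y))^2(f^*(x)+f^*(x'))$.

*Proof.* We have $F(x)=0$, $XF(x)=0$ and $|X^2F-X^2f|\le Cf^*(x)$. Thus $A_r|X^2F|(x)\le Cf^*(x)$ for $r\le20$. Also

$$|v|^{-2}|F(xe^v)|+|v|^{-1}|XF(xe^v)|\le C\int_0^1|X^2F(xe^{uv})|\,du.$$

Averaging over $|v|<2t$ proves (a).

Suppose $d(x,y)\le s\le1$. By (a) with $t=2s$, the first term on the right of (2) has modulus at most $Cs^2f^*(x)$. Therefore

$$\Big|Rf(x,y)-\int_0^sQ_rf(y)\,r\,dr\Big|\le Cs^2f^*(x).\tag{4}$$

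Taking $s=d(x,y)$ proves (b) when $d(x,y)\le1$. Otherwise use (3) and the bound $|f(y)|\le C\int_0^1A_r(Df)(y)\,r\,dr$, which follows from (2) with $s=1/2$.

For (c), if both distances are at most $1$, apply (4) at $x$ and at $x'$, with $s$ the larger distance. Otherwise apply (3) twice. ∎

## 3. Proof of Theorem A

Lemma 1(b) gives 3 ⇒ 2, and 2 ⇒ 1 is clear. For 1 ⇒ 3 we prove a converse to Lemma 1(b).

**Lemma 2.** Let $1<p<\infty$ and $0\le h\in C_c^\infty(G)$. There are $f\in C_c^\infty(G)$ and $g\ge0$ with $\|f\|_{2,p}+\|g\|_p\le C\|h\|_p$ and

$$\mathcal Ih(x,y)\le C_0Rf(x,y)+\rho(x,y)^2g(x)\qquad(x,y\in G).\tag{5}$$

The constants do not depend on $h$.

*Proof.* First suppose $h$ is supported in $B(e,1)$, and work in the exponential chart. Let $\Gamma$ be the fundamental solution of the Euclidean operator $-\Delta$, plus a constant making it positive on $\{|v|<100\}$. Put $f=\chi\cdot(\Gamma*h)$, where $0\le\chi\in C_c^\infty(B(e,20))$ equals $1$ on $B(e,15)$.

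Then $f\ge0$, and $-\Delta f=h$ on $B(e,15)$. The Calderón–Zygmund inequality gives $\|f\|_{2,p}\le C\|h\|_p$. Outside $B(e,3)$ we have $Df\le C\|h\|_p$. We verify (5) with

$$g=C\big(f^*+\|h\|_p1_{B(e,21)}\big).$$

*Case $y\in B(e,5)$.* Let $s=\rho(x,y)>0$, and let $\mathcal A$ denote the Euclidean average over $2s<|z-y|<4s$. Recall the identity

$$u(y)-\operatorname*{av}_{|z-y|=t}u=\frac1n\int_0^t\operatorname*{av}_{|z-y|<r}(-\Delta u)\,r\,dr.\tag{6}$$

The Euclidean ball $\{|z-y|<4s\}$ lies in $B(y,8s)\subset B(e,15)$, and $\{|z-y|<2r\}$ contains $B(y,r)$. Hence (6) gives

$$c\,\mathcal Ih(x,y)\le f(y)-\mathcal Af.$$

If $d(x,y)>1$, then (5) follows from $\mathcal Af\ge0$ and (3). If $d(x,y)\le1$, put $F=Rf(x,\cdot)$. Since $|\Delta(F-f)|\le Cf^*(x)$, identity (6) and Lemma 1(a) with $t=9s$ give

$$f(y)-\mathcal Af\le F(y)+\mathcal A|F|+Cs^2f^*(x)\le Rf(x,y)+Cs^2f^*(x).$$

*Case $y\notin B(e,5)$.* Here $\mathcal Ih(x,y)=0$. If $d(x,y)>1$, use $f(y)\ge0$ and (3). Otherwise $y=xe^v$ with $|v|\le2d(x,y)$, and the curve $xe^{tv}$, $0\le t\le1$, avoids $B(e,3)$. Taylor's formula then gives

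$$|Rf(x,y)|\le C\rho(x,y)^2\|h\|_p1_{B(e,21)}(x).$$

This proves (5), with $f$ and $g$ supported in $B(e,41)$.

For general $h$, take a maximal $1$-separated set $\{x_j\}$ and a smooth partition of unity subordinate to the balls $B(x_j,1)$. Apply the left translate of the construction to each piece of $h$, and add. Inequality (5) is additive in $(h,f,g)$. The norm bound persists because the balls $B(x_j,41)$ have bounded overlap. ∎

Suppose $L$ is $p$-bounded. Then so is its integral part. Integrating (5) gives

$$0\le Ph\le C_0\int Rf(\cdot,y)\,\nu(\cdot,dy)+\Lambda g.$$

So $\|Ph\|_p\le C\|h\|_p$ for $0\le h\in C_c^\infty(G)$. Fatou's lemma extends this to all nonnegative $h\in L^p$. ∎

## 4. Proof of Theorem B

**Part 1.** Testing $M$ on indicators of balls shows that $\mu(B(z,2r))\le C\mu(B(z,r))$ for $r\le2$. By Lemma 1(b), it suffices to bound $P$ on $L^p(\mu)$.

Fix $0\le h\in L^p(\mu)$ and put $s_j=2^{-j}$. For $i,k\ge0$ define

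$$u_i=\max_{0\le l\le i}A_{2s_l}h,\qquad v_{0k}=u_k,\qquad v_{jk}=u_{j+k}-u_j\quad(j\ge1).$$

The sequence $u_i$ is nondecreasing and bounded by $Mh$. Telescoping gives

$$\sum_{j\ge0}v_{jk}^p\le(Mh)^{p-1}\sum_{j\ge0}v_{jk}\le(k+1)(Mh)^p.\tag{7}$$

Suppose $s_{j+1}<\rho(x,y)\le s_j$ and $z\in B(y,s_{j+k})$. Then $A_{s_{j+k}}h(y)\le Cu_{j+k}(z)$. If $j\ge1$, then $B(z,2s_l)\subset B(x,4s_l)$ for $l\le j$, so $u_j(z)\le CMh(x)$. For every $j\ge0$ we conclude that

$$A_{s_{j+k}}h(y)\le CMh(x)+CV_{jk}(y),$$

where $V_{jk}(y)^p$ is the $\mu$-average of $v_{jk}^p$ over $B(y,s_{j+k})$. Moreover,

$$\mathcal Ih(x,y)\le C\rho(x,y)^2\sum_{k\ge0}4^{-k}A_{s_{j+k}}h(y).$$

Consequently $Ph\le C\Lambda Mh+C\sum_k4^{-k}H_k$, where

$$H_k(x)=\sum_{j\ge0}\int_{s_{j+1}<\rho\le s_j}V_{jk}(y)\,\rho(x,y)^2\,\nu(x,dy).$$

With $r=s_{j+k}$, Tonelli's theorem, doubling and $(F_\kappa)$ give

$$\int V_{jk}^p\,d\sigma_{s_j}=\int v_{jk}(z)^p\int_{B(z,r)}\frac{\sigma_{s_j}(dy)}{\mu(B(y,r))}\,\mu(dz)\le CK2^{k\kappa}\int v_{jk}^p\,d\mu.$$

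By Hölder's inequality and (7),

$$\int H_k^p\,d\mu\le\Lambda^{p-1}\sum_j\int V_{jk}^p\,d\sigma_{s_j}\le C\Lambda^{p-1}K(k+1)2^{k\kappa}\int(Mh)^p\,d\mu.$$

The series $\sum_k4^{-k}\big((k+1)2^{k\kappa}\big)^{1/p}$ converges because $\kappa<2p$. This proves part 1.

**Part 2.** Choose a compact null set $E\subset B(e,1)$ carrying a probability measure $\gamma$ with $\gamma(B(y,r))\asymp r^{n-\kappa}$ for $y\in E$ and $r\le1$. A product of Cantor sets will do, or a point if $\kappa=n$.

Let $\nu(x,\cdot)=\gamma$ for $x\in U:=B(e,4)\setminus B(e,3)$, and $\nu(x,\cdot)=0$ otherwise. Then $\sigma_1=m(U)\gamma$ and $\sigma_s=0$ for $s<1$, so $(F_\kappa)$ holds.

On $U$ the function $Ph$ equals the constant $\int hV\,dm$, where

$$V(z)\ge c\int_0^1\gamma(B(z,r))\,r^{1-n}\,dr\ge c\,d(z,E)^{2-\kappa}\qquad(0<d(z,E)<1/4).$$

For small $t$ we have $m\{0<d(\cdot,E)<t\}\ge ct^\kappa$. Hence $d(\cdot,E)^{-\kappa}$ is not integrable near $E$. If $p\le\kappa/2$, the conjugate exponent satisfies $(\kappa-2)p'\ge\kappa$, so $V\notin L^{p'}$. Thus $P$ is unbounded, and Theorem A applies.

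**Part 3.** Sufficiency follows from part 1. Conversely, suppose $L$ is $p$-bounded, so that $P$ is bounded on $L^p$. Take $h=1_{B(z,2r)}$. If $y\in B(z,r)$ and $\rho(x,y)>s/2\ge r/2$, then $\mathcal Ih(x,y)\ge r^2/8$.

The starting points contributing to $\sigma_s(B(z,r))$ lie in a set $E$ with $m(E)\le Cs^n$. Indeed, take $E=B(z,2s)$ if $s<1$ and $E=G$ if $s=1$. Therefore

$$\sigma_s(B(z,r))\le8(s/r)^2\int_EPh\,dm\le C(s/r)^{2+n/p'}r^n.$$

This is $(F_{2+n/p'})$, and $n/p'\to0$ as $p\downarrow1$. ∎

## 5. Proof of Theorem C, parts 1 and 2

For $r\le1$ choose $\phi\in C_c^\infty(B(z,3r))$ with $0\le\phi\le1$, $\phi=1$ on $B(z,r)$, and $|X^l\phi|\le Cr^{-l}$ for $l\le2$. Then $|L\phi|\le Cr^{-2}$ everywhere, and $L\phi(x)\ge\nu(x,B(z,r))$ outside $B(z,3r)$. Subinvariance and doubling give

$$\int_{B(z,3r)^c}\nu(x,B(z,r))\,\mu(dx)\le Cr^{-2}\mu(B(z,r)).\tag{8}$$

Starting points in $B(z,3r)$ contribute at most $\Lambda\mu(B(z,3r))$ to $\sigma_s(B(z,r))$. So $(F_2)$ holds, and Theorem B proves part 1.

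For part 2 we use a Whitney decomposition, as in the Calderón–Zygmund decomposition of Sobolev functions [4]. We also need **Maz'ya's trace inequality** [14, §1.4.3]: if $n\ge2$ and a measure $\gamma$ on $\mathbb R^n$ gives every ball of radius $t$ mass at most $t^{n-2}$, then

$$\int|u|\,d\gamma\le C\|\nabla^2u\|_1\qquad(u\in C_c^\infty(\mathbb R^n)).$$

Let $\Omega=\{f^*>\lambda\}$. This set is open, and $m(\Omega)\le C\lambda^{-1}\|f\|_{2,1}$. By the Vitali lemma, cover $\Omega$ by balls $B_i=B(y_i,r_i)$ with

$$100r_i=\min(1,d(y_i,\Omega^c)),$$

such that the balls $B(y_i,r_i/5)$ are disjoint. The balls $B_i^*=B(y_i,3r_i)$ lie in $\Omega$. Intersecting ones have comparable radii, so they have bounded overlap.

Put $\gamma_i(E)=\int_{\Omega^c}\nu(x,E\cap B_i)\,m(dx)$. If $t\le r_i$ and $B(z,t)$ meets $B_i$, then $B(z,3t)\subset\Omega$. So (8) gives

$$\gamma_i(B(z,t))\le Ct^{-2}m(B(z,t)).$$

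The case $B(z,t)=B_i$ bounds the total mass of $\gamma_i$, which controls larger balls when $n\ge2$. Apply Maz'ya's inequality in the exponential chart at $y_i$ to $u=\phi F$, where $\phi$ is the cutoff above for $B_i$. For every smooth $F$ we obtain

$$\int|F|\,d\gamma_i\le C\int_{B_i^*}\big(r_i^{-2}|F|+r_i^{-1}|XF|+|X^2F|\big)\,dm.\tag{9}$$

For $n=1$, (9) follows from the total mass bound and $\|u\|_\infty\le Cr_i\|u''\|_1$.

Define functions $F_i$ as follows.

* If $100r_i<1$, choose $x_i\in\Omega^c$ with $d(x_i,y_i)=100r_i$, and put $F_i=Rf(x_i,\cdot)$. By Lemma 1(a), the right side of (9) is at most $C\lambda m(B_i)$.
* If $100r_i=1$, put $F_i=f$. The right side of (9) is at most $C\int_{B_i^*}Df\,dm$.

It follows that $\sum_i\int|F_i|\,d\gamma_i\le C\|f\|_{2,1}$.

Let $x\notin\Omega$. If $y\notin\Omega$, Lemma 1(c) with $x'=y$ gives $|Rf(x,y)|\le C\lambda\rho(x,y)^2$. If $y\in B_i$, then $\rho(x,y)\ge99r_i$. So Lemma 1(c) in the first case, or (3) in the second, gives $|Rf(x,y)-F_i(y)|\le C\lambda\rho(x,y)^2$. Hence

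$$|Lf(x)|\le C\lambda+\sum_i\int_{B_i}|F_i(y)|\,\nu(x,dy)\qquad(x\notin\Omega).$$

The last sum has integral at most $C\|f\|_{2,1}$ over $\Omega^c$. Chebyshev's inequality and the bound on $m(\Omega)$ prove part 2. ∎

## 6. Proof of Theorem C, part 3

It suffices to work on $\mathbb T^2$, since the operator can then act in the first two variables of $\mathbb T^n$. We repeatedly concentrate a Hessian on thin strips. This device comes from the laminate constructions of $L^1$ counterexamples; see Conti, Faraco and Maggi [8].

Notation in this section is local. Matrices carry the operator norm, and $\hat q=q/|q|$. We fix a large integer $K$ and then a small $\varepsilon>0$. The constants $c,C>0$ are absolute, and $C_K$ depends only on $K$.

A *difference operator* is a finite sum

$$NF(x)=\sum_lw_l(x)\frac{F(x+h_l)+F(x-h_l)-2F(x)}{|h_l|^2},$$

with bounded Borel $w_l\ge0$ and steps $h_l\neq0$. Its *weight* is $\sum_lw_l$. It is bounded on $L^1$ and $L^\infty$, and it has the form (1) with $\Lambda\le C\sup\sum_lw_l$. By Taylor's formula,

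$$\int NF=\int S_N:\nabla^2F,\qquad S_N(z)=\sum_l\hat h_l\otimes\hat h_l\int_{-1}^1(1-|t|)\,w_l(z-th_l)\,dt.$$

### Step 1. A model cell

On $\mathbb R$, let $N_0$ have steps $h_l=2^{-l}$, $1\le l\le K$, and coefficients $w_l\in C_c^\infty(h_l/4,h_l/2)$ with $0\le w_l\le1$ and $\int w_l=h_l/8$. Its weight is at most $1$ and is supported in $(0,1)$. The function $\psi=S_{N_0}$ belongs to $C_c^\infty(-1,1)$ and satisfies $0\le\psi\le K$ and $\psi(0)\ge K/16$.

A sufficiently fine mollification $\varphi\in C_c^\infty(-2,2)$ of $(3/2-|x|)_+$ therefore satisfies

$$|\varphi|\le3/2,\qquad|\varphi'|\le1,\qquad\|\varphi''\|_1\le4,\qquad\int\psi\varphi''\le-K/10.$$

Fix, independently of $K$, a nonzero even $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $|\zeta''|\le1/3$. Put $\bar\zeta(t)=K^{-1}\zeta(t/K)$. Since $\zeta-\bar\zeta$ is even and has integral zero, it equals $\omega''$ for some $\omega\in C_c^\infty(-K,K)$.

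Let $Z=(-2,2)\times(-K\varepsilon,K\varepsilon)$, $t=x_2/\varepsilon$ and $\gamma=\varepsilon^2/K$. The mean over $Z$ is $\langle\,\cdot\,\rangle=(8K)^{-1}\iint\cdot\;dx_1\,dt$. Define

$$\Phi=\varepsilon^2\varphi(x_1)\zeta(t),\qquad H=e_2\otimes e_2+\nabla^2\Phi=\begin{pmatrix}\varepsilon^2\varphi''\zeta&\varepsilon\varphi'\zeta'\\ \varepsilon\varphi'\zeta'&1+\varphi\zeta''\end{pmatrix}.$$

Since $1/2\le H_{22}\le3/2$, we can write $H=u\otimes u+\beta\,e_1\otimes e_1$, where

$$u=H_{22}^{-1/2}(H_{12},H_{22}),\qquad\beta=H_{11}-H_{12}^2/H_{22}.$$

Directly from these formulas,

$$|u_1|\le C\varepsilon,\qquad\langle|\beta|\rangle\le C\gamma,\qquad1\le\langle|u|^2\rangle\le1+C\gamma.\tag{10}$$

Let $N^1=\zeta(t)N_0$, with $N_0$ acting in $x_1$. Then $S:=S_{N^1}=\psi\zeta\,e_1\otimes e_1$, and

$$|S|\le K,\qquad\langle S:H\rangle\le-cK\gamma.\tag{11}$$

Put

$$B_0=\psi\bar\zeta\,e_1\otimes e_1+\varepsilon^2\psi''\omega\,e_2\otimes e_2.$$

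The field $S-B_0$ has compact support in $Z$, and $\partial_i\partial_j(S-B_0)_{ij}=\psi''\omega''-\psi''\omega''=0$. It therefore integrates to zero against every Hessian, including $H$. Since $0\le\psi\bar\zeta\le1$, for large $K$ we get

$$\langle B_0u\cdot u\rangle=\langle S:H\rangle-\langle\psi\bar\zeta\beta\rangle\le(-cK+C)\gamma<0.$$

Also $|B_0u\cdot u|\le C_K\varepsilon^2$ pointwise.

Let $N^2$ have the single step $\varepsilon e_2$ and weight $\eta\varepsilon^2\zeta(2x_1+2)\zeta(t)$. Then $S_{N^2}=\eta\varepsilon^2\tilde w(x_1,t)\,e_2\otimes e_2$ is supported in $Z$, where $\tilde w\ge0$ is a fixed nonzero smooth function. As $u_2^2\ge1/2$, we can choose $0<\eta\le C_K$ so that $B=B_0+S_{N^2}$ satisfies

$$\langle Bu\cdot u\rangle=0,\qquad|B\hat u\cdot\hat u|\le C_K\gamma,\qquad\int(N^1+N^2)F=\int B:\nabla^2F.\tag{12}$$

For small $\varepsilon$ we have $|B|\le2$, and both weights are at most $1$. The two weights have disjoint supports in $Z$.

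### Step 2. The inductive step

A *configuration* consists of the following data on $\mathbb T^2$:

* a function $f\in C^{1,1}$;
* difference operators $N_1,N_2$ whose weights are at most $1$ and have product zero;
* a symmetric matrix field $\alpha$ with $|\alpha|\le3$;
* a finite disjoint union $U$ of open polygons, and a vector field $q$ vanishing off $U$.

On each polygon we require that both weights vanish, that $q$ is a nonzero constant, and that $\alpha=\tau\,\mathrm{Id}$ with $\tau$ constant. Define

$$\mathsf m=\int|q|^2,\qquad\mathsf v=\int_{q\ne0}(\alpha\hat q\cdot\hat q)^2|q|^2,\qquad\mathsf e=\int|\nabla^2f-q\otimes q|,\qquad\mathsf g=-\int N_1f.$$

Let $\mathsf e_U$ be the part of the integral $\mathsf e$ taken over $U$. Let $\mathsf d$ be the least constant such that, for all smooth $F$,

$$\Big|\int(N_1+N_2)F-\int\alpha:\nabla^2F\Big|\le\mathsf d\,\|\nabla^2F\|_1.$$

**Lemma 3.** Given a configuration and $\delta>0$, there is a new configuration with $\mathsf e'_{U'}\le\delta$ for which the following hold up to additive errors of at most $\delta$:

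$$\mathsf m\le\mathsf m'\le(1+C\gamma)\mathsf m,\qquad\mathsf e'\le\mathsf e+C\gamma\mathsf m,\qquad\mathsf d'\le\mathsf d,$$

$$\mathsf v'\le(1+C\gamma)\mathsf v+C_K\gamma^2\mathsf m,\qquad\mathsf g'\ge\mathsf g+cK\gamma(\mathsf m-\mathsf v)-K\mathsf e_U.$$

*Proof.* We first insert model cells and then restore the structure of a configuration.

*Insertion.* Fill $U\cap\{|\tau|\le1\}$, up to arbitrarily small measure, with finitely many disjoint cells $x_0+\ell OZ$. Here $O$ is the rotation with $Oe_2=\hat q$, and $\ell$ is arbitrarily small. On each cell, evaluating the model functions in the cell's coordinates:

* add $\ell^2|q|^2\Phi$ to $f$;
* replace $q$ by $|q|Ou$;
* add $OBO^T$ to $\alpha$;
* add to $N_i$ the copy of $N^i$ with the same coefficients and with steps $\ell Oh_l$.

The bounds on $\alpha$ and on the weights persist, and the weights still have product zero. By (12), $\mathsf d$ is unchanged. The estimates for $\mathsf m$ and $\mathsf e$ follow from (10). The estimate for $\mathsf v$ follows from

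$$\big\langle(\tau+B\hat u\cdot\hat u)^2|u|^2\big\rangle\le(1+C\gamma)\tau^2+C_K\gamma^2,$$

in which the cross term vanishes by (12).

The change in $f$ tends uniformly to zero with $\ell$, so the contribution of the old $N_1$ to $\mathsf g$ changes arbitrarily little. On a cell, the new Hessian is $|q|^2OHO^T+(\nabla^2f-q\otimes q)$, in terms of the old $f$ and $q$. By (11), the new part of $N_1$ contributes at least

$$cK\gamma\int_{\text{cells}}|q|^2-K\mathsf e_U.$$

Since $\int_{U\cap\{|\tau|\le1\}}|q|^2\ge\mathsf m-\mathsf v$, the estimate for $\mathsf g$ follows.

*Concentration.* We now restore the requirements on $U$ while changing $\mathsf m,\mathsf v,\mathsf e,\mathsf g,\mathsf d$ arbitrarily little.

The current $q$ and $\alpha$ are uniformly continuous on each polygon, and $q$ is bounded away from zero there. Fill $U$, up to small measure, with finitely many disjoint small squares. On each square replace $q$ and $\alpha$ by their central values, and set $q=0$ elsewhere. The resulting errors are arbitrarily small.

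For each such square $Q$, put $\tau=\alpha\hat q\cdot\hat q$. Choose $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$ and $\chi=1$ on a slightly smaller open square $Q'$. For small $\vartheta>0$ let

$$\Sigma=\{x:\hat q\cdot x\in(0,\vartheta^2)+\vartheta\mathbb Z\}.$$

There is a $\vartheta$-periodic function $g$ of $\hat q\cdot x$ with

$$\nabla^2g=(\vartheta^{-1}1_\Sigma-1)\,q\otimes q,\qquad|g|+|\nabla g|=O(\vartheta).$$

On $Q$ make the replacements

$$f\to f+\chi g,\qquad q\to\vartheta^{-1/2}q\,1_{Q'\cap\Sigma},\qquad\alpha\to\alpha+\chi1_\Sigma(\tau\,\mathrm{Id}-\alpha).$$

Let $U'$ be the union of the sets $Q'\cap\Sigma$, and set all coefficients of $N_1,N_2$ to zero on $U'$. The new $\alpha$ is a convex combination of matrices of norm at most $3$, so this is a configuration.

Let $\vartheta\to0$, so that $|U'|\to0$. Then $\mathsf m$ and $\mathsf v$ converge to their previous integrals over $\bigcup Q'$, and the change in $\mathsf g$ tends to zero.

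The bounded field $\nabla^2f-q\otimes q$ is unchanged on each $Q'$, so $\mathsf e'_{U'}\to0$. On $Q\setminus Q'$ it changes by at most $C|q|^2(1+\vartheta^{-1}1_\Sigma)+O(\vartheta)$. The integral of this bound is $C|q|^2|Q\setminus Q'|+o(1)$, which is small when $Q'$ is close to $Q$.

It remains to control $\mathsf d$. On $\mathbb T^2$ we have the Sobolev inequality

$$\operatorname{osc}F+\|\nabla F\|_2\le C\|\nabla^2F\|_1.$$

The steps of $N_1,N_2$ are fixed, so deleting their coefficients on $U'$ changes $\mathsf d$ by $O(|U'|)$.

The constant matrix $E=\tau\,\mathrm{Id}-\alpha$ satisfies $Eq\cdot q=0$. Hence $E:\nabla^2F=\partial_v\partial_wF$ for constant vectors $v,w$ with $v\perp q$. Since $1_\Sigma$ is constant in the direction $v$,

$$\Big|\int\chi1_\Sigma\,E:\nabla^2F\Big|=\Big|\int1_\Sigma\,\partial_v\chi\,\partial_wF\Big|\le C_\chi|\Sigma\cap Q|^{1/2}\|\nabla^2F\|_1.$$

So the change in $\mathsf d$ also tends to zero. ∎

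### Step 3. Iteration

Start with $N_1=N_2=0$, $\alpha=0$, a square $U$ of area $1/4$, and $q=2e_2$ on $U$. Take a fixed smooth $f$ equal to $2x_2^2$ on $U$. Then $\mathsf m=1$, $\mathsf e\le C$, and the other quantities vanish.

Apply Lemma 3 a total of $\lfloor1/\gamma\rfloor$ times, with $\delta$ sufficiently small. Throughout the iteration,

$$3/4\le\mathsf m\le C,\qquad\mathsf e\le C,\qquad\mathsf d\le1,\qquad\mathsf v\le C_K\gamma.$$

Choose $\varepsilon$ so small that $C_K\gamma\le1/4$. At the end we have $\mathsf g\ge cK$ and $\|\nabla^2f\|_1\le\mathsf m+\mathsf e\le C$.

Since $\mathsf d\le1$ and $|\alpha|\le3$, the Hahn–Banach theorem gives a symmetric field $\tilde\alpha$, bounded by an absolute constant $C_1$, such that

$$\int(N_1+N_2)F=\int\tilde\alpha:\nabla^2F\qquad\text{for all smooth }F.$$

Define

$$L^{(K)}=(C_1\mathrm{Id}-\tilde\alpha):\nabla^2+N_1+N_2.$$

This is a Courrège–Hunt operator whose coefficients and constant $\Lambda$ are bounded independently of $K$, and $\int L^{(K)}F=0$. The two weights have product zero, so

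$$\|L^{(K)}f\|_1\ge\|N_1f\|_1-C\ge cK-C.$$

Also $\|f-\int f\|_{2,1}\le C$. Thus the norms of $L^{(K)}:W^{2,1}\to L^1$ are finite but tend to infinity.

To obtain a single operator, choose $c_j,L_j,f_j$ recursively. First put

$$c_j=2^{-j}\Big(1+\sum_{i<j}\|f_i\|_{C^2}\Big)^{-1}.$$

Then choose $L_j$ among the $L^{(K)}$, and a smooth $f_j$ with $\|f_j\|_{2,1}=1$, such that

$$c_j\|L_jf_j\|_1\ge j+\sum_{i<j}c_i\|L_i\|_{W^{2,1}\to L^1}.$$

The sum $L=\sum_jc_jL_j$ has the form (1) and satisfies $\int LF=0$. Since $\|L_iF\|_\infty\le C\|F\|_{C^2}$ uniformly in $i$, we get $\|Lf_j\|_1\ge j-C$. ∎

## 7. Symmetry and domains

The next result replaces the sufficient conditions of [1, Theorem 6.3] by necessary and sufficient ones, with no smoothness or domination. The symmetrisation is a standard computation; compare the Euclidean work [3, 16]. The new point is that the Sobolev bounds hold automatically.

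**Corollary D.** Put $J(dx,dy)=\nu(x,dy)\,m(dx)$. We have $\int hLf\,dm=\int fLh\,dm$ for all $f,h\in C_c^\infty(G)$ if and only if $J$ is symmetric and, for $1\le i\le n$ and all $\phi\in C_c^\infty(G)$,

$$\beta^i(\phi):=\int(b^i\phi+a^{ij}X_j\phi)\,dm+\frac12\iint\xi^i(x^{-1}y)(\phi(y)-\phi(x))\,dJ=0.$$

In that case $L$ is $p$-bounded for all $1<p<\infty$, and $-\int hLf\,dm$ equals

$$\mathcal E(f,h)=\int(a^{ij}X_if\,X_jh+b^0fh)\,dm+\frac12\iint(f(y)-f(x))(h(y)-h(x))\,dJ.$$

This form is closable, and its closure is a Dirichlet form.

*Proof.* Testing on functions with disjoint supports shows that symmetry of $L$ forces symmetry of $J$.

Assume $J$ is symmetric. The double integrals converge absolutely, since their integrands are $O(\rho^2)$ and vanish unless $x$ or $y$ lies in a compact set. Symmetrising $h(x)Rf(x,y)$ and using the product rule gives

$$\int hLf\,dm=-\mathcal E(f,h)+\sum_i\beta^i(hX_if).$$

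This proves sufficiency.

Conversely, symmetry gives $\sum_i\beta^i(hX_if-fX_ih)=0$. Taking $h=1$ near the support of $f$ yields $\sum_i\beta^i(X_if)=0$. Apply this to $fh$ and add it to the previous identity to get $\sum_i\beta^i(hX_if)=0$. Every compactly supported smooth one-form is a finite sum of forms $h\,df$, so each $\beta^i$ vanishes.

Symmetry of $J$ gives $\sigma_s\le\Lambda m$, so Theorem B applies. In particular, $\mathcal E$ is the form of a nonnegative symmetric operator in $L^2$ and is therefore closable. A form of this shape is Markovian, and the closure of a closable Markovian form is a Dirichlet form [10, Example 1.2.1 and Theorem 3.1.1]. ∎

**Corollary E.** Let $G$ be compact. Let $L:C^\infty(G)\to C(G)$ be any linear operator that satisfies the positive maximum principle and for which $m$ is subinvariant. Then $L$ is $p$-bounded for all $1<p<\infty$.

If its diffusion matrix $a$ is continuous and positive definite, then $L$ with domain $W^{2,p}$ generates an analytic semigroup on $L^p$. If moreover $L$ is symmetric, it is self-adjoint on $W^{2,2}$ and has $C^\infty(G)$ as a core.

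*Proof.* By [2], $L$ has the form (1) at each point. By the closed graph theorem it is continuous from $C^\infty(G)$ to $C(G)$. Hence $x\mapsto L[\phi(x,\cdot)](x)$ is continuous for each $\phi\in C^\infty(G\times G)$.

Take for $\phi$ the functions $1$, $\xi^i(x^{-1}y)$, $(\xi^i\xi^j)(x^{-1}y)$, and functions vanishing near the diagonal. This shows that the characteristics are Borel, that $a,b,b^0$ are bounded, and that $\Lambda<\infty$. Theorem C now applies.

Suppose $a$ is continuous. Take $\phi=(|\xi|^2\chi_k)(x^{-1}y)$, with cutoffs $\chi_k\downarrow1_{\{e\}}$ equal to $1$ near $e$. The functions $\int\phi(x,y)\,\nu(x,dy)$ are then continuous and decrease to zero. By Dini's theorem,

$$\sup_x\int_{\rho\le2^{-j}}\rho^2\,\nu(x,dy)\longrightarrow0.$$

By $(F_2)$ and Theorem B, the jumps with $\rho\le2^{-j}$ define an operator whose $W^{2,p}\to L^p$ norm tends to zero.

The remaining jumps contribute at most $C_j(\|f\|_{L^p(\sigma)}+\|f\|_{W^{1,p}})$ in $L^p$, where $\sigma=\sum_{i<j}\sigma_{2^{-i}}$. For $r\le2^{-j}$, Jensen's inequality, Tonelli's theorem and $(F_2)$ give $\|A_rh\|_{L^p(\sigma)}\le C_jr^{-2/p}\|h\|_p$. So for small $s$, (2) gives

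$$\|f\|_{L^p(\sigma)}\le C_js^{2-2/p}\|f\|_{2,p}+C_{j,s}\|f\|_{W^{1,p}}.$$

Choose $j$ large, then $s$ small, and interpolate the $W^{1,p}$ norm. For every $\varepsilon>0$, the jump part of $Lf$ then has $L^p$ norm at most $\varepsilon\|f\|_{2,p}+C_\varepsilon\|f\|_p$.

On a closed manifold, an elliptic operator with continuous leading coefficients and bounded lower-order coefficients generates an analytic semigroup on $L^p$ with domain $W^{2,p}$ (see [13, §3.1], and localise). Perturbations of relative bound zero preserve this property [12, Chapter IX, §2]. Finally, a symmetric generator on $L^2$ is self-adjoint, and $C^\infty(G)$ is dense in $W^{2,2}$. ∎

The construction in Section 6 gives invariance but does not give symmetry. Whether symmetric Courrège–Hunt operators are always $1$-bounded is not settled here.
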